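# Syndetic free subsemigroups and exact critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every non-elementary convergence group, and every countable acylindrically hyperbolic group, is covered by finitely many two-sided translates of one free subsemigroup. For a convergence group, this semigroup has the same critical exponent and divergence type as the group, for all expanding coarse-cocycles at once. Its finitely generated subsemigroups recover Skenderi's approximation theorem. We also determine all critical exponents of free subsemigroups, prove an exponential rate of approximation, and show that the exponent of a Zariski dense discrete group is attained by a free subsemigroup.

## 1. Introduction

Let $\Gamma$ be a non-elementary convergence group on $M$, and let $d$ be a compatible metric on $\Gamma\sqcup M$. Let $\sigma$ be an expanding coarse-cocycle in the sense of [BCZZ1], with magnitude $\|\cdot\|_\sigma$. For $E\subset\Gamma$ put
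$$N_E(R)=\#\{\gamma\in E:\|\gamma\|_\sigma\le R\},\qquad Q_E(q)=\sum_{\gamma\in E}e^{-q\|\gamma\|_\sigma}.$$
The critical exponent $\delta_\sigma(E)\in[0,\infty]$ is the abscissa of convergence of $Q_E$. We call $E$ *divergent* if this exponent is finite and $Q_E$ diverges there.

Semigroups contain $1$. We write $\langle A\rangle$ for the semigroup generated by $A$, and $|\cdot|_A$ for its word length.

### Previous results

Skenderi [Sk1, Theorem 3.1], building on Bishop–Jones [BJ], proved the following. For each $\sigma$ and each $0<q<\delta_\sigma(\Gamma)$, there is a free semigroup $\langle A\rangle\subset\Gamma$ with $A$ finite and
$$q\le\delta_\sigma(\langle A\rangle)<\delta_\sigma(\Gamma).$$
On it, the magnitude of every expanding coarse-cocycle is comparable to word length. The remaining assertions of that theorem follow from this comparison.

Related results are as follows.

- Yang [Ya, Theorem A] proved such an approximation for proper actions with a contracting element, extending work of Mercat. See also [PPS, Theorem 4.11].
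- Skenderi [Sk2] proved it for Zariski dense discrete subgroups of semisimple Lie groups, using Zariski dense Anosov semigroups.
- Choi [Ch] constructed divergent free subsemigroups of Kleinian groups with a Myrberg property and exponent at least $\delta(\Gamma)-\varepsilon$.
- Ding and Yang [DY] use free semigroups to estimate word growth in acylindrically hyperbolic groups.

These approximation theorems allow a loss in the exponent, and the semigroup depends on the chosen length function. The loss can be avoided when a suitable Markov coding is available, such as Cannon's automaton for a word metric on a hyperbolic group. We assume no coding and no finiteness condition.

### New results

Call $T\subset\Gamma$ *syndetic* if $\Gamma=FTF$ for some finite $F\subset\Gamma$.

**Theorem A.** *Let $\Gamma$ be a non-elementary convergence group or a countable acylindrically hyperbolic group. Then $\Gamma$ contains a syndetic free subsemigroup $T=\langle S\rangle$ with infinite basis $S$.*

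*In the first case one can arrange that the sets $sT$, $s\in S$, have pairwise disjoint closures in $\Gamma\sqcup M$, and that*
$$\inf\{d(t^{-1},t'):t,t'\in T,\ t\ne1\}>0.\tag{1}$$
*In the second case one can arrange that every $t\in T\setminus\{1\}$ is loxodromic for a given non-elementary acylindrical action.*

**Theorem B.** *Let $\Gamma$ be a non-elementary convergence group, and let $T=\langle S\rangle$ be as in Theorem A, satisfying (1). The following hold for every expanding coarse-cocycle $\sigma$. Write $\delta=\delta_\sigma(\Gamma)$.*

1. *There is $C$ with $N_T(R)\le N_\Gamma(R)\le C\,N_T(R+C)$ for all $R$. Moreover $\delta_\sigma(T)=\delta$, and $T$ is divergent if and only if $\Gamma$ is.*
2. *There are $B,b>0$ with $\|t\|_\sigma\ge |t|_S/B-b$ on all of $T$.*
3. *If $A\subset S$ is finite and $\#A\ge2$, then $\|\cdot\|_\sigma$ is comparable to $|\cdot|_A$ on $\langle A\rangle$, up to multiplicative and additive constants. The semigroup $\langle A\rangle$ is divergent and $\delta_\sigma(\langle A\rangle)<\delta$. These exponents tend to $\delta$ along every increasing exhaustion of $S$.*
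4. *Every $q\in[0,\delta)$ is the exponent of a divergent free subsemigroup of $T$. The exponents of finitely generated free subsemigroups are dense in $[0,\delta]$.*

Part 3 contains [Sk1, Theorem 3.1], with a single nested sequence that works for all cocycles. Parts 1 and 4 show that the exponents of free subsemigroups form exactly the interval $[0,\delta]$.

**Theorem C.** *Let $\Gamma$ be a non-elementary discrete isometry group of a proper geodesic hyperbolic space $X$, with finite exponent $\delta$. Suppose the action is statistically convex-cocompact in the sense of [Ya]. Then $S$ can be chosen so that, for some $c_0>0$, the finite sets $S_R=\{s\in S:d_X(o,so)\le R\}$ satisfy*
$$0<\delta-\delta(\langle S_R\rangle)=O(e^{-c_0R}).$$

This applies to hyperbolic groups with word metrics and to all rank one lattices.

For general Zariski dense groups we do not claim syndeticity, but the exponent is still attained.

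**Theorem D.** *Let $\Gamma$ be a Zariski dense discrete subgroup of a connected linear semisimple Lie group $G$ without compact factors, with Cartan projection $\kappa$. There is a free subsemigroup $\langle S\rangle\subset\Gamma$ with the same critical exponent and growth indicator as $\Gamma$. It satisfies $\alpha(\kappa(t))\ge|t|_S$ for all simple roots $\alpha$ and all $t\in\langle S\rangle$.*

Theorem A is sharp in two respects. A syndetic semigroup cannot be finitely generated unless $\Gamma$ is. It cannot be a free sub*group* unless $\Gamma$ is virtually free. The latter follows from B. H. Neumann's lemma: if finitely many cosets of subgroups cover a group, one of the subgroups has finite index.

**Method.** We enlarge a ping-pong set until its relevant translates are nested or disjoint, and take the maximal translates as generators. The enlargement is modelled on the nice sets of Rivera-Letelier [RL] and the nested sets of Pinheiro [Pi]. Taking maximal translates imitates first-return codes in symbolic dynamics. Moving elements into position with a finite set follows Abels–Margulis–Soifer [AMS].

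## 2. A combinatorial construction

Let $H$ be a subgroup of a group $\Gamma$. Let $V_0\supset V_1\supset\cdots$ be subsets of $\Gamma$ with $1\notin V_0$ and $HV_nH=V_n$. Put $U_n=\Gamma\setminus V_n$, so that $1\in U_0\subset U_1\subset\cdots$.

Call a set *$n$-small* if there is no $i<n$ for which it meets both $U_i$ and $V_{i+1}$. Call $(V_n)$ a *marker* if the following hold.

- **(M1)** If $\gamma^{-1}\in V_{n+1}$, then $\gamma U_n$ is $n$-small. If $\gamma^{-1}\in U_n$, then $\gamma V_{n+1}$ is $n$-small.
- **(M2)** $V_{n+1}\gamma\cap U_n$ is finite for all $\gamma$ and $n$.
- **(M3)** If $h\notin H$, then $hV_n\cap V_n=\emptyset$ for large $n$.
- **(M4)** For each $n$, finitely many left translates of $V_n$ cover $\Gamma$.

These conditions pass to subsequences. In the applications, the $V_n$ are shrinking neighbourhoods of a boundary point and $H$ is its stabilizer.

**Proposition 2.1.** *After passing to a subsequence of a marker, there is a set $S$ that freely generates a syndetic semigroup $T$ and has these properties.*

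- *(a) $T\subset U_2$, and $t^{-1}\in V_5$ for $t\in T\setminus\{1\}$.*
- *(b) For distinct $s,s'\in S$, either $s'U_3\cap sT=\emptyset$ or $sU_3\cap s'T=\emptyset$.*
- *(c) If $s\in S$ and $s=\alpha\beta$ with $\alpha^{-1}\in V_8$ and $\beta\in U_1$, then $\beta\in H$.*

*Proof.* **Step 1: normalization.** For $m\ge n+2$, the set
$$E(n,m)=\{h\in U_n:\ h^{-1}\in U_m,\ hV_{m+1}\cap V_{n+2}\ne\emptyset\}$$
is finite. To see this, fix $v\in V_{m+1}$. For $h\in E(n,m)$, the set $hV_{m+1}$ is $m$-small and meets $V_{n+2}$, so it lies in $V_{n+1}$. Hence $h\in V_{n+1}v^{-1}\cap U_n$, which is finite by (M2).

For $m\ge n+3$, every element of $V_mV_m^{-1}$ outside $V_n\cup V_n^{-1}$ lies in $E(n,n+2)$. By (M3), all such elements lie in $H$ once $m$ is large. Passing to a subsequence, we may therefore assume
$$V_{n+1}V_{n+1}^{-1}\subset V_n\cup V_n^{-1}\cup H\quad\text{for all }n.\tag{2}$$

Since $V_0$ is nonempty and omits $1$, we have $H\neq\Gamma$. Fix $h_0\notin H$. By (M3), after discarding initial terms we also have
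$$\Gamma=U_0\cup h_0U_0.\tag{3}$$
Finally, (M1) gives
$$\gamma^{-1}\in V_6,\quad i\le4,\quad \gamma U_5\cap U_i\ne\emptyset\quad\Longrightarrow\quad\gamma U_5\subset U_{i+1}\setminus\{1\}.\tag{4}$$

**Step 2: connected clusters are small.** Let $\mathcal C=\{\alpha U_3:\alpha^{-1}\in V_7\}$. Fix one representative $\alpha\in V_7^{-1}$ for each member.

*Claim. If a finite nonempty subfamily of $\mathcal C$ has connected intersection graph, then its union lies in $\alpha U_4$ for one of its representatives $\alpha$.*

Distinct representatives $\alpha,\beta$ satisfy $\alpha^{-1}\beta\notin H$, because $HU_3=U_3$. By (2), either $\alpha^{-1}\beta$ or $\beta^{-1}\alpha$ lies in $V_6^{-1}$. Suppose also that $\alpha U_4$ meets $\beta U_4$. Then (4) gives $\beta U_5\subsetneq\alpha U_5$ in the first case and $\alpha U_5\subsetneq\beta U_5$ in the second.

Now induct on the size of the subfamily. Choose a representative $\alpha$ in it with $\alpha U_5$ maximal under inclusion, and remove $\alpha U_3$. By induction, the union of each remaining component lies in $\beta U_4$ for some representative $\beta$ in that component. By connectedness, $\beta U_4$ meets $\alpha U_3$. Maximality forces $\alpha^{-1}\beta\in V_6^{-1}$. Then (4) with $i=3$ gives $\beta U_4\subset\alpha U_4$, proving the claim.

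**Step 3: the ping-pong set.** Let $P$ be the union of $U_1$ and all members of $\mathcal C$ joined to $U_1$ by a finite chain of successively intersecting members of $\mathcal C$.

The union of such a chain lies in a set $\alpha U_4$ that meets $U_1$. By (4), it lies in $U_2$. Also, $H$ preserves $U_1$ and permutes $\mathcal C$. Thus
$$U_1\subset P\subset U_2,\qquad HP=P.$$
By construction,
$$\gamma^{-1}\in V_7\quad\Longrightarrow\quad\gamma U_3\subset P\setminus\{1\}\ \text{ or }\ \gamma U_3\cap P=\emptyset.\tag{5}$$

Let $\alpha,\beta\in V_8^{-1}$. If $\alpha^{-1}\beta\in H$, then $\alpha P=\beta P$. Otherwise (2) and (5) show that, after possibly interchanging $\alpha$ and $\beta$,
$$\beta U_3\subset\alpha P\setminus\{\alpha\}\quad\text{or}\quad\beta U_3\cap\alpha P=\emptyset.\tag{6}$$
In particular, $\alpha P$ and $\beta P$ are nested or disjoint.

**Step 4: the generators.** Put $D=P\cap V_8^{-1}$. By (5), $\alpha P\subset P\setminus\{1\}$ for $\alpha\in D$.

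A given $\gamma$ lies in $\alpha P$ for only finitely many $\alpha\in D$, since then $\alpha^{-1}\gamma\in V_8\gamma\cap U_2$. So each member of $\{\alpha P:\alpha\in D\}$ lies in a maximal member. Let $S\subset D$ contain one representative of each maximal member.

The sets $sP$, $s\in S$, are pairwise disjoint subsets of $P\setminus\{1\}$. A nonempty word with first letter $s$ represents an element of $sP$. That element is therefore not $1$, and it determines the first letter. Hence $S$ freely generates a semigroup $T\subset P$.

For $s\in S$, (4) gives $sU_5\subset U_3\setminus\{1\}$. Iterating, $1\notin tU_5$ for $t\in T\setminus\{1\}$. This proves (a). Property (b) follows from (6).

For (c), note that $s\in\alpha P\cap P$, so $\alpha\in D$ by (5). If $\beta\notin H$, then (6), applied to $\alpha$ and $s$, gives either $sP\subsetneq\alpha P$ or $\alpha P\subset sP\setminus\{s\}$. The first contradicts maximality, and the second contradicts $s\in\alpha P$.

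**Step 5: syndeticity.** Let $\gamma\in U_1\cap V_9^{-1}$, and put $\rho_0=\gamma\in D$. As long as $\rho_j\in D$, choose $s_{j+1}\in S$ with $\rho_j\in s_{j+1}P$, and put $\rho_{j+1}=s_{j+1}^{-1}\rho_j\in P$.

The elements $\rho_j=(s_1\cdots s_j)^{-1}\gamma$ are distinct by freeness. For $j\ge1$ they lie in the finite set $V_5\gamma\cap U_2$. So the process stops at some $k\ge1$. At that point
$$\rho_k\in U_2,\qquad\rho_k^{-1}\in U_8,\qquad \rho_k\gamma^{-1}=(s_1\cdots s_k)^{-1}\in\rho_kV_9\cap V_4.$$
Thus $\rho_k\in E(2,8)$, and we have shown
$$U_1\cap V_9^{-1}\subset T\cdot E(2,8).$$

Now let $\gamma\in\Gamma$ be arbitrary. By (3), choose $f\in\{1,h_0^{-1}\}$ with $f\gamma\in U_0$. By (M4), choose $f'$ from a fixed finite set with $f\gamma f'\in V_9^{-1}$. Either $f\gamma f'\in U_1$, so that $f\gamma f'\in T\cdot E(2,8)$, or $f\gamma$ lies in the finite set $V_1f'^{-1}\cap U_0$. Hence $\Gamma=FTF$ for a finite set $F$. ∎

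**Making $S$ infinite.** The groups in Theorem A are not virtually cyclic, so $\#S\ge2$ by Neumann's lemma. If $S$ is finite, fix $a\in S$ and replace $S$ by
$$\{a^ks:k\ge0,\ s\in S\setminus\{a\}\}.\tag{7}$$
No word in this set is a prefix of another, so it generates freely. The new semigroup lies in $T$ and contains $Ts$ for each $s\in S\setminus\{a\}$, so it is syndetic.

The additional properties in Theorem A are inherited. For disjointness of closures, cancel the common prefix of two generators. It remains to construct markers.

## 3. Theorem A for convergence groups

Let $\Lambda$ be the limit set, which is perfect and minimal. We use the following standard facts ([BCZZ1, Proposition 2.3]; see [Sk1, Lemma 2.1]).

The space $Y=\Gamma\sqcup\Lambda$ is compact. Points of $\Gamma$ are isolated and accumulate on all of $\Lambda$. The group acts on $Y$ by homeomorphisms extending left multiplication. For each $\varepsilon>0$, all but finitely many $\gamma$ satisfy
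$$\gamma\bigl(Y\setminus B(\gamma^{-1},\varepsilon)\bigr)\subset B(\gamma,\varepsilon).\tag{8}$$
A finite kernel for the action on $M$ does not affect these facts.

By (8), only finitely many elements fix three given points. So the kernel $H$ of the action on $\Lambda$ is finite.

**Some $z\in\Lambda$ has stabilizer $H$.** Suppose $h$ fixes a nonempty open set $O\subset\Lambda$ pointwise. Choose $\gamma_k$ with $\gamma_k^{-1}\to y\in O$ and $\gamma_k\to x\in\Lambda$. By (8), each point of $\Lambda\setminus\{x\}$ is fixed by $\gamma_kh\gamma_k^{-1}$ for large $k$.

These conjugates eventually fix three given points, so one value occurs infinitely often. That value fixes $\Lambda\setminus\{x\}$, and hence $\Lambda$. Thus $h\in H$. So every element outside $H$ has a nowhere dense fixed set in $\Lambda$, and Baire's theorem provides $z$.

**The marker.** Condition (1) does not depend on the compatible metric. Maximizing over $H$, we may assume $d$ is $H$-invariant. We take $V_n=\Gamma\cap B(z,r_n)$. These sets are bi-$H$-invariant because $H$ is normal and fixes $z$.

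Choose $r_0$ so that the closed $r_0$-ball about $z$ omits $1$ and some point of $\Lambda$. Given $r_0>\dots>r_n$, choose $\varepsilon<r_n/2$ with $2\varepsilon<r_i-r_{i+1}$ for all $i<n$. Subsets of $\varepsilon$-balls are then $n$-small.

If $r_{n+1}<r_n/2$, then $U_n$ and $V_{n+1}$ are more than $\varepsilon$ apart. So (8) gives (M1) for all $\gamma$ outside a finite set $E$ depending only on $\varepsilon$. Decrease $r_{n+1}$ until $V_{n+1}\cap E^{-1}=\emptyset$ and $\gamma V_{n+1}\subset B(\gamma z,\varepsilon)$ for every $\gamma\in E$. Then (M1) holds for all $\gamma$.

For fixed $\gamma$, which is an isolated point, (8) gives $d(x\gamma,x)\to0$ as $x$ leaves finite subsets of $\Gamma$. This proves (M2). Condition (M3) holds because $hz\ne z$ for $h\notin H$. Every orbit in $Y$ meets $B(z,r_n)$, so compactness gives (M4).

Apply Proposition 2.1 and relabel the radii. Part (a) gives $d(t^{-1},t')\ge r_2-r_5$ for $t\neq1$, which is (1). By (b), after possibly interchanging $s$ and $s'$, we have $s'^{-1}sT\subset V_3$. Since $T\subset U_2$, and $V_3$ and $U_2$ have disjoint closures, so do $sT$ and $s'T$. ∎

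## 4. Theorem A for acylindrically hyperbolic groups

Let $\Gamma$ act acylindrically and non-elementarily on a geodesic hyperbolic space $X$ with basepoint $o$. Write $|x|=d_X(o,x)$, and write $(x,y)$ for the Gromov product at $o$. In these expressions a group element $\gamma$ stands for $\gamma o$.

Choose $a,b\in\Gamma$ generating a rank two free group whose orbit map is a quasi-isometric embedding. Its boundary embeds in $\partial X$. Since $\Gamma$ is countable, some infinite positive word, containing both letters infinitely often, converges to a point $z\in\partial X$ fixed by no loxodromic element.

A group acting acylindrically on a hyperbolic space without loxodromic elements has bounded orbits [Os, Theorem 1.1]. So $H=\operatorname{Stab}(z)$ has bounded orbits, and
$$\nu(x)=\inf_{h,h'\in H}(hxh',z)$$
differs boundedly from $(x,z)$. The function $\nu$ is bi-$H$-invariant and satisfies $\nu(x)\le|x|$. Choose a four-point hyperbolicity constant $\eta$ large enough that also
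$$\nu(y)\ge\min\{\nu(x),(x,y)\}-\eta,\qquad (x,y)\ge\min\{\nu(x),\nu(y)\}-\eta.$$

By acylindricity, there is $R>0$ such that, for any two points at distance at least $R$, only finitely many elements move both by at most $8\eta+2$. Set
$$r_0=0,\qquad r_{n+1}=3r_n+3\eta+R,\qquad V_n=\{\nu>r_n\}.$$
Then
$$x\in V_{n+1},\ y\in U_n\quad\Longrightarrow\quad(x,y)\le r_n+\eta.\tag{9}$$
In particular, a set whose pairwise Gromov products exceed $r_n$ is $n$-small.

**(M1).** Use the identity
$$(\gamma x,\gamma y)=|\gamma|+(x,y)-(\gamma^{-1},x)-(\gamma^{-1},y).$$
In either case of (M1), each subtracted term is at most $r_n+\eta$, and one of the first two terms exceeds $r_{n+1}-\eta$. So $(\gamma x,\gamma y)>r_n$.

**(M2).** Fix $w\in V_{n+1}$. Let $p,p'\in[o,wo]$ be at distances $r_n+2\eta$ and $r_{n+1}-\eta$ from $o$. Then $d_X(p,p')\ge R$.

Suppose $x\in V_{n+1}$ and $y=x\gamma\in U_n$. For $u\in\{p,p'\}$ we have $(x,w)\ge|u|=(u,w)$. Hence
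$$(u,x)\ge|u|-\eta\ge(x,y),\qquad (u,y)\ge(x,y)-\eta.$$
It follows that $(x,y)_u=|u|+(x,y)-(u,x)-(u,y)\le2\eta$. So $u$ lies within $4\eta$ of the geodesic $x[o,\gamma o]$.

Thus $x^{-1}p$ and $x^{-1}p'$ lie within $4\eta+1$ of a pair of points in a fixed finite $1$-dense subset of $[o,\gamma o]$. If $x$ and $x'$ give the same pair, then $x'x^{-1}$ moves $p$ and $p'$ by at most $8\eta+2$. So there are finitely many such $x$.

**(M3).** If $x_n,hx_n\in V_n$ for all $n$, then both sequences converge to $z$. Hence $hz=z$.

**(M4).** Let $u,v$ be prefixes of the word defining $z$ that end in $a$ and $b$ respectively. By the Morse lemma, $(u^{-1},v^{-1})\le c$ for a constant $c$ independent of the prefixes.

For any $x$, one of $(u^{-1},x)$ and $(v^{-1},x)$ is at most $c+\eta$; say the first. Since $(u,ux)=|u|-(u^{-1},x)$, we get $\nu(ux)\ge\nu(u)-c-2\eta$. For long prefixes this gives $\Gamma=u^{-1}V_n\cup v^{-1}V_n$.

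Apply Proposition 2.1 and relabel the $r_n$. For $t,t'\in T$ with $t\ne1$, part (a) and (9) give
$$|tt'|\ge|t'|+r_5-2(r_2+\eta)\ge|t'|+R.$$
So $|t^k|\ge kR$, and $t$ is loxodromic. ∎

## 5. Proof of Theorem B

Drop the subscript $\sigma$. We use three facts from [BCZZ1, Proposition 3.3].

- Multiplying on either side by elements of a fixed finite set changes $\|\cdot\|$ boundedly.
- $\|\gamma\|\to\infty$ as $\gamma$ leaves finite sets.
- $\|\alpha\beta\|-\|\alpha\|-\|\beta\|$ is bounded when $d(\alpha^{-1},\beta)$ is bounded away from zero.

**Part 1.** Since $\Gamma=FTF$, the first fact gives $C_0$ with
$$N_\Gamma(R)\le(\#F)^2N_T(R+C_0),\qquad Q_T(q)\le Q_\Gamma(q)\le(\#F)^2e^{qC_0}Q_T(q).$$
All assertions of part 1 follow.

**Part 2.** By (1), there is $C$ with
$$\bigl|\,\|tt'\|-\|t\|-\|t'\|\,\bigr|\le C\qquad(t,t'\in T).\tag{10}$$
Only finitely many elements have magnitude below $C+1$. So for some $m$, every word of length $m$ has magnitude at least $C+1$. Splitting $t$ into such blocks and a remainder gives
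$$\|t\|\ge\lfloor|t|_S/m\rfloor+\min_\Gamma\|\cdot\|.$$

**Partition sums.** Call $A\subset T\setminus\{1\}$ a *code* if none of its words is a prefix of another. A code generates freely, and $|t|_A\le|t|_S$ on $\langle A\rangle$. For $q>0$ put
$$c=e^{qC},\qquad Z_n(A,q)=\sum_{t\in A^n}e^{-q\|t\|}.$$
By (10), $cZ_n$ is submultiplicative and $Z_n/c$ is supermultiplicative. Fekete's lemma gives
$$\lambda(A,q):=\lim_nZ_n^{1/n}=\sup_{n\ge1}(Z_n/c)^{1/n},\qquad c^{-1}\lambda^n\le Z_n\le c\lambda^n.\tag{11}$$
We allow $\lambda=\infty$, and $\lambda(\emptyset,q)=0$. The following properties hold.

- **(P1)** $Q_{\langle A\rangle}(q)=\infty$ if and only if $\lambda(A,q)\ge1$.
- **(P2)** $\lambda(A,q')\le e^{-(q'-q)/B}\lambda(A,q)$ for $q'>q$.
- **(P3)** $\lambda(\bigcup_k A_k,q)=\sup_k\lambda(A_k,q)$ for an increasing sequence of codes.
- **(P4)** $\lambda(A\sqcup A',q)\le\lambda(A,q)+c^3Z_1(A',q)$ whenever $A\sqcup A'$ is a code.

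Properties (P1) and (P3) follow from (11), and (P2) follows from part 2.

For (P4), a word with $j$ letters from $A'$ consists of those letters and $j+1$ possibly empty words in $A$. By (10) and (11),
$$Z_n(A\sqcup A',q)\le\sum_j\binom nj c^{2j}c^{j+1}\lambda(A,q)^{n-j}Z_1(A',q)^j=c\bigl(\lambda(A,q)+c^3Z_1(A',q)\bigr)^n.$$

Two consequences of (P1) and (P2) will be used. If $q<\delta(\langle A\rangle)$, then $\lambda(A,q)>1$. If $\lambda(A,q)=1$, then $\langle A\rangle$ is divergent with exponent $q$.

**Part 3.** Let $A\subset S$ be finite with $\#A\geq2$. Part 2 and (10) give the comparison with word length. Consequently $\lambda(A,\cdot)$ is continuous, with limits $\#A$ at $0$ and $0$ at $\infty$. Therefore $\lambda(A,\delta(\langle A\rangle))=1$, and $\langle A\rangle$ is divergent.

For strictness we use the argument of Dal'bo–Otal–Peigné [DOP]. Fix $s\in S\setminus A$. The words $t_1s\cdots t_ks$ with $t_i\in\langle A\rangle$ are distinct, so
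$$Q_T(q)\ge\sum_{k\ge1}\bigl(c^{-2}e^{-q\|s\|}Q_{\langle A\rangle}(q)\bigr)^k.$$
As $q$ decreases to $\delta(\langle A\rangle)$, we have $Q_{\langle A\rangle}(q)\to\infty$. So $Q_T$ diverges at some $q>\delta(\langle A\rangle)$, giving $\delta(\langle A\rangle)<\delta$.

If $0<q<\delta$, then $\lambda(S,q)>1$. By (P3) and (P1), all sufficiently large members of an exhaustion generate semigroups of exponent at least $q$.

**Part 4.** For $q=0$, take a single generator. Now fix $0<q<\delta$ and distinct $s,s'\in S$. As in [Ch], we add generators inductively. Starting from $A_0=\emptyset$, we build increasing finite codes with
$$A_k\subset\bigcup_{j\le k}s^js'T,\qquad 1-2^{-k}<\lambda(A_k,q)<1\quad(k\ge1).$$

Given $A_{k-1}$, let $W=s^ks'S^m$. Then $A_{k-1}\sqcup W$ is a code. As $m\to\infty$, the weights $e^{-q\|w\|}$, $w\in W$, tend uniformly to $0$ by part 2. Their sum tends to infinity because $\lambda(S,q)>1$. Choose $m$ so that each weight is below $2^{-k}c^{-3}$ and their sum exceeds $c$.

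Add the elements of $W$ to $A_{k-1}$ one at a time. Since $\lambda\ge Z_1/c$, the value of $\lambda$ reaches at least $1$ after finitely many steps. Let $A_k$ be the code just before this first happens. Property (P4) gives the required lower bound.

By (P3), $A=\bigcup_kA_k$ satisfies $\lambda(A,q)=1$. So $\langle A\rangle$ is divergent with exponent $q$. Applying (P3) at each $q'<q$ shows that $\delta(\langle A_k\rangle)\to q$. ∎

### Consequences

**Rank one lattices.** A lattice has $N_\Gamma(R)\asymp e^{\delta R}$, so the same holds for $T$. In a lattice of $\mathrm{Sp}(n,1)$, free subsemigroups realize every exponent in $[0,4n+2]$. For $n\ge2$, Corlette's gap theorem excludes the interval $(4n,4n+2)$ for subgroups.

**Positive density.** If $\Gamma$ in Theorem A is finitely generated, then $T$ has positive lower density in the balls $\mathcal B(R)$ of every word metric. Indeed, for a suitable integer $C$,
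$$\#\mathcal B(R+C)\le\#\mathcal B(C)\,\#\mathcal B(R)\le\#\mathcal B(C)\,(\#F)^2\,\#\bigl(T\cap \mathcal B(R+C)\bigr).$$

**Contracting elements.** Non-elementary groups acting properly with a contracting element are acylindrically hyperbolic [Si]. Syndeticity therefore shows that the limiting exponent in [Ya, Theorem A] is attained, with the same divergence type.

**Transverse groups.** Let $\Gamma$ be non-elementary and $P_\theta$-transverse. Multiplication by $F$ changes the Cartan projection $\kappa$ boundedly, so $T$ has the same limit cone and growth indicator as $\Gamma$.

For each $\phi\in\mathfrak a_\theta^*$ with $\phi\circ\kappa\to\infty$ on $\Gamma$, the function $\phi\circ\kappa$ is the magnitude of an expanding cocycle [BCZZ2, Proposition 10.3]. Theorem B thus applies to all such $\phi$ at once.

Moreover, $T$ satisfies the $P_\theta$-Anosov inequality uniformly. Write $\alpha\in\theta$ in fundamental weights as
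$$\alpha=c_\alpha\omega_\alpha-\sum_{\beta\ne\alpha}c_\beta\omega_\beta,\qquad c_\alpha>0,\ c_\beta\ge0.$$
Then $\omega_\alpha\circ\kappa\ge\alpha\circ\kappa/c_\alpha\to\infty$, so $\omega_\alpha\circ\kappa$ satisfies (10). Each $\omega_\beta\circ\kappa$ is subadditive. Hence $\alpha\circ\kappa$ is superadditive on $T$ up to a constant, and the proof of part 2 gives $\alpha(\kappa(t))\ge|t|_S/B-b$.

## 6. Proof of Theorem C

The group acts on $\partial X$ as a convergence group, and $d_X(o,\gamma o)$ is the magnitude of the Busemann coarse-cocycle. Take $S$ from Section 3.

We use two results of Yang on statistically convex-cocompact actions [Ya, Theorems B and C].

- $\Gamma$ has purely exponential growth, so it is divergent.
- There is $\varepsilon>0$ such that, for every $g\in\Gamma$, the following set $\mathcal V_g$ has exponent less than $\delta$. It consists of those $\gamma$ for which some geodesic $[o,\gamma o]$ passes within $\varepsilon$ of no pair $to,tgo$ with $t\in\Gamma$.

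We first show that $\delta(S)<\delta$. If the replacement (7) was made, then $S$ has linear growth and this is clear. Otherwise Proposition 2.1(c) applies, and we show that $S\subset\mathcal V_g$ for some $g$.

Choose $y\in\Lambda$ with $d(y,z)>r_0$, and sequences $u_j\to z$ and $v_j\to y$ in $\Gamma$. Put $g_j=u_j^{-1}v_j$. Passing to a subsequence, assume $g_j^{-1}\to w\in\Lambda$. Choose $f\in\Gamma$ with $fw\ne w$, and put $k_j=g_jfg_j^{-1}$. The products $(g_j^{-1},f^{\pm1}g_j^{-1})$ are bounded, so both geodesics $[o,k_j^{\pm1}o]$ pass uniformly close to $g_jo$.

Suppose that for every $j$ there is $s_j\in S\setminus\mathcal V_{k_j}$. Then, for some $t_j$ and some sign, $[o,s_jo]$ passes within $\varepsilon$ of $t_jo$ and later of $t_jk_j^{\pm1}o$. It therefore passes uniformly close to $t_jo$ and later to $t_jg_jo$.

Put $\alpha_j=t_ju_j^{-1}$. The geodesic from $\alpha_j^{-1}o$ to $\alpha_j^{-1}s_jo$ passes uniformly close to $u_jo$ and later to $v_jo$. Since $z\ne y$, it passes uniformly close to $o$ in between. Hence $\alpha_j^{-1}\to z$ and $\alpha_j^{-1}s_j\to y$. For large $j$ we get $\alpha_j^{-1}\in V_8$ and $\alpha_j^{-1}s_j\in U_1\setminus H$, contradicting Proposition 2.1(c).

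Thus $\delta(S)<\delta$, and $\tau(R):=Z_1(S\setminus S_R,\delta)$ decays exponentially. Put $\delta_R=\delta(\langle S_R\rangle)$. Since $T$ is divergent, (P1), (P4) and (P2) give, for large $R$,
$$1\le\lambda(S,\delta)\le\lambda(S_R,\delta)+c^3\tau(R)\le e^{-(\delta-\delta_R)/B}+c^3\tau(R).$$
So $\delta-\delta_R=O(\tau(R))$. Positivity is part 3 of Theorem B. ∎

## 7. Proof of Theorem D

Notation in this section is independent of the preceding ones. Let $P=LN^+$ be a minimal parabolic subgroup, where $L$ centralizes the Cartan subspace $\mathfrak a$. Let $\log:L\to\mathfrak a$ be the natural homomorphism, which has compact kernel. We use these standard facts (see [BQ]).

- The cell $\Omega=N^-LN^+$ is Zariski open, and its coordinates are unique and continuous.
- Multiplication by elements of a compact set changes $\kappa$ boundedly, and $\|\kappa(xy)-\kappa(y)\|\le\|\kappa(x)\|$.
- If $\log\ell$ stays within bounded distance of $\mathfrak a^+$, then $n\mapsto\ell n\ell^{-1}$ on $N^-$ and $n\mapsto\ell^{-1}n\ell$ on $N^+$ keep compact sets uniformly bounded. They shrink compact sets to $1$ as $\min_\alpha\alpha(\log\ell)\to\infty$.
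- $\Gamma$ contains a loxodromic element $g$.

After conjugating $\Gamma$, we may assume $g\in L$ and $\log g\in\operatorname{int}\mathfrak a^+$.

**Contracting elements.** Choose compact identity neighbourhoods $O^\pm\subset\operatorname{int}W^\pm$ and $W^\pm$ in $N^\pm$, with $W^+W^-\subset\Omega$. Put
$$D=\Gamma\cap O^-\{\ell\in L:\alpha(\log\ell)\ge r\text{ for all simple }\alpha\}O^+.$$
Let $x=n^-\ell n^+\in D$ and $w\in W^-$. Write $n^+w=n_1^-\ell_1n_1^+$, with factors bounded independently of $r$. For large $r$,
$$xw=w_0\,\ell\ell_1\,n_1^+,\qquad w_0=n^-(\ell n_1^-\ell^{-1})\in W^-.\tag{12}$$
So $D$ maps $\mathcal U=W^-P/P$ into itself.

Iterating (12), a product of $k$ elements of $D$ has its $N^-$-coordinate in $W^-$. Its $L$-coordinate $\ell'$ satisfies $\alpha(\log\ell')\ge k(r-C)$, with $C$ independent of $r$. The symmetric computation puts its $N^+$-coordinate in $W^+$. Fix $r$ so large that every such product $t$ satisfies $\alpha(\kappa(t))\ge k$.

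**$D$ is syndetic.** By Zariski density and compactness, every element of a given compact subset of $G$ can be moved into a fixed compact subset of $\Omega$ by left multiplication by one of finitely many elements of $\Gamma$. The same holds for right multiplication.

Write $\gamma=kak'$, with $a=\exp\kappa(\gamma)$ and $k,k'$ in the maximal compact subgroup. Choose $f$ so that $fk=n^-\ell n^+$ has bounded coordinates. Then $f\gamma=n^-\ell a\,k''$, where $k''=(a^{-1}n^+a)k'$ is bounded. Choose $f'$ so that $k''f'$ has bounded coordinates.

Now $f\gamma f'$ has bounded $N^\pm$-coordinates, and its $L$-coordinate has logarithm $\kappa(\gamma)+O(1)$. Hence $g^jf\gamma f'g^j\in D$ for a large $j$ independent of $\gamma$.

**Disjoint images.** Partition $\mathfrak a$ into unit cubes $B_1,B_2,\dots$, listed by distance from $0$. Put $D_i=D\cap\kappa^{-1}(B_i)$.

Suppose $x,x'\in D_i$ and $x\mathcal U$ meets $x'\mathcal U$. Then, for some $w,w'\in W^-$, the decompositions (12) of $xw$ and $x'w'$ have the same $w_0$. Their $N^+$-coordinates are bounded, and their $L$-coordinates differ boundedly. So $x^{-1}x'$ lies in a finite set $F'\subset\Gamma$ independent of $i$.

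Let $S_i\subset D_i$ be maximal among subsets whose images of $\mathcal U$ are pairwise disjoint. Then $D_i\subset S_iF'$.

**Combining all scales.** Choose $f\in(\Gamma\cap\Omega)\setminus P$. For large $j$ and $k\ge j$, both $u=g^k$ and $v=g^jfg^k$ lie in $D$. As $k\to\infty$, the sets $u\mathcal U$ and $v\mathcal U$ shrink to the distinct points $P$ and $g^jfP$. Fix $k$ for which they are disjoint.

Define a word $w_i$ by writing $i$ in binary, replacing $0$ by $uu$ and $1$ by $uv$, and appending $v$. No $w_i$ is a prefix of another, and $w_i$ has length $O(\log(i+1))$. Put
$$S=\bigcup_iw_iS_i.$$
The sets $s\mathcal U$, $s\in S$, are pairwise disjoint proper subsets of $\mathcal U$, so $S$ generates freely. Each $s$ is a product of elements of $D$, so $\alpha(\kappa(t))\ge|t|_S$.

The construction gives a map $\Phi:\Gamma\to S$: move $\gamma$ into some $D_i$, then into $S_i$, and multiply on the left by $w_i$. Its fibres have bounded size. The index $i$ is at most polynomial in $\|\kappa(\gamma)\|$, so
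$$\|\kappa(\Phi\gamma)-\kappa(\gamma)\|=O\bigl(\log(2+\|\kappa(\gamma)\|)\bigr).$$

This error is sublinear. Hence the exponent of $S$ in any open cone of $\mathfrak a$ is at least that of $\Gamma$ in any closed subcone. Taking the cone $\mathfrak a$ gives equality of critical exponents. Shrinking cones to a ray gives equality of growth indicators. ∎
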